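\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SM}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\du}{\mathrm{d}u}
\newcommand{\trace}{\operatorname{trace}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{assp}[theorem]{Assumption}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof}. }{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Hybrid Stochastic Functional Differential Equations with Infinite Delay: A Short Proof of the Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li, Mao and Song proved that, under a local Lipschitz condition and a Khasminskii-type condition, the solution of a hybrid stochastic functional differential equation (SFDE) with infinite delay is the $L^q$ limit of the solutions of equations with truncated memory. We give a short proof. It rests on one observation: if a nonnegative function vanishes before time zero, delaying it cannot increase its discounted integral. The proof gives convergence with the supremum over time inside the expectation, and the same observation yields the exponential approximation theorem of these authors.
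\end{abstract}

\section{Introduction}

Hybrid stochastic functional differential equations (SFDEs) describe noisy systems that remember their past and switch at random among finitely many regimes. When the memory is infinite, it has to be cut off before the equation can be simulated. One then needs to know that the solution $x^k$ of the equation with memory length $k$ is close to the solution $x$ of the original equation.

The main theorem of Li, Li, Mao and Song \cite[Theorem 3.4]{LLMS} supplies this. Under a local Lipschitz condition and a Khasminskii-type condition of order $p>2$, it states that
\begin{equation}\label{aim}
\lim_{k\to\infty}\ \sup_{0\le t\le T}\E|x(t)-x^k(t)|^q=0,\qquad T>0,\quad 2\le q<p.
\end{equation}
The purpose of this paper is to prove (\ref{aim}) more simply. Three points describe the earlier work.

\begin{itemize}
\item The proof in \cite{LLMS} has four stages. Two Gronwall arguments bound the $p$th moments and exit probabilities, first of $x$ and then of $x^k$. The error is next split by Young's inequality with a free parameter, in the manner of Higham, Mao and Stuart \cite{HMS}. Finally, the stopped error is estimated in $L^q$ by the H\"older and Burkholder--Davis--Gundy inequalities and a third Gronwall argument. A fourth Gronwall argument gives an exponential rate under a further global condition \cite[Theorem 3.6]{LLMS}.

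\item Zhou, Xu and Mao \cite{ZXM} and Li, Li and Mao \cite{LLM} built numerical schemes for superlinear equations on this theory. Li, Song, Huang, Li and Mao \cite[Section 4.1]{LSHLM} proved a variant of (\ref{aim}) with the supremum inside the expectation. They allow a weaker local Lipschitz condition, but have no switching and require a diffusion coefficient of linear growth and uniformly continuous initial data. Their proof goes through the same four stages.

\item The tools used below are classical. Shifting time in the delay integrals is done, without a discount, in \cite{LLMS}. Exponential weights are common in stability theory \cite{MY,WYM}, and Lemma \ref{L:key} is an elementary relative of the stochastic Gronwall inequalities \cite{Geiss,MS,Sch}. The passage from bounds at stopping times to tails and lower moments of a supremum is Lenglart's \cite{Len}. Localising the error to obtain convergence in probability and almost sure rates is familiar from Euler approximations \cite{Gy,GS}.
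\end{itemize}

Our contribution is the arrangement of these tools, which has the following effects.

\begin{itemize}
\item We discount before taking expectations. Up to a constant, every delay term then has the form ``past value minus present value'', and its integral is nonpositive on each path. One lemma with a proof of a few lines replaces all the Gronwall arguments, and $x$ is treated together with $x^k$ as the case $k=\infty$.

\item The lemma holds at stopping times, so it bounds tail probabilities directly. Applied to the Lyapunov function it gives a uniform tail bound, and applied to $|x-x^k|^2$ it gives convergence in probability. Dominated convergence finishes the proof. The Burkholder--Davis--Gundy inequality, the $L^q$ estimate of the stopped error and the Young splitting are not needed.

\item The conclusion is stronger than (\ref{aim}): the supremum is inside the expectation, any $0<q<p$ is allowed, and the Lipschitz condition is slightly weaker. The hypotheses of \cite[Theorem 3.4]{LLMS} also turn out to give an almost sure exponential rate.
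\end{itemize}

Section 2 contains the setting and the lemma. In Section 3 we prove the approximation theorem (Theorem \ref{T:main}) and then its exponential counterpart (Theorem \ref{T:exp}). No result of \cite{LLMS} is used. Section 4 supplies the details of local existence, which \cite{LLMS} quotes from the literature.

\section{Preliminaries}

Write $\RR_+=[0,\infty)$ and $\RR_-=(-\infty,0]$, and let $|\cdot|$ be the Euclidean norm of a vector or the trace norm of a matrix. We work on a filtered probability space with the usual conditions. It carries an $m$-dimensional Brownian motion $B$ and an independent right-continuous Markov chain $\theta$, both relative to the filtration. The chain has a finite state space $\SM$, generator $(\gamma_{ij})$ and initial state $i_0$.

Fix $r>0$. The phase space $\CC_r$ consists of the continuous $\varphi:\RR_-\to\RR^n$ with
$$
\|\varphi\|_r:=\sup_{u\le0}e^{ru}|\varphi(u)|<\infty .
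$$
For $b>0$, let $\CP_b$ be the set of probability measures $\mu$ on $\RR_-$ for which $\mu^{(b)}:=\int e^{-bu}\mu(\du)$ is finite. An integral in $u$ is over $\RR_-$ unless another range is shown.

Given Borel maps $f:\CC_r\times\SM\times\RR_+\to\RR^n$ and $g:\CC_r\times\SM\times\RR_+\to\RR^{n\times m}$, we study
\begin{equation}\label{sfde}
\mathrm{d}x(t)=f(x_t,\theta(t),t)\dd t+g(x_t,\theta(t),t)\dd B(t),\qquad x_0=\xi\in\CC_r,
\end{equation}
where $x_t(u)=x(t+u)$ for $u\le0$.

\begin{assp}\label{A:lip}
For every $h>0$, the maps $f(\cdot,i,t)$ and $g(\cdot,i,t)$ are Lipschitz on the ball $\{\|\varphi\|_r\le h\}$ of $\CC_r$, uniformly in $(i,t)$.
\end{assp}

Let $C^{2,1}$ be the class of functions $V:\RR^n\times\SM\times\RR_+\to\RR_+$ with two continuous derivatives in space and one in time. For such $V$ put
$$
LV(\varphi,i,t)=V_t+V_xf+\tfrac12\trace(g^\top V_{xx}g)+\sum_{j\in\SM}\gamma_{ij}V(\varphi(0),j,t),
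$$
with $f,g$ evaluated at $(\varphi,i,t)$ and the derivatives of $V$ at $(\varphi(0),i,t)$. The Khasminskii-type condition of \cite{LLMS} is the following.

\begin{assp}\label{A:kh}
There are $V\in C^{2,1}$, continuous $W_1,W_2:\RR^n\times\RR\to\RR_+$, a nondecreasing unbounded $\beta:\RR_+\to\RR_+$, constants $K,\hat K,b_1,b_2>0$ and measures $\mu_j\in\CP_{rb_j}$ $(j=1,2)$ with these properties. For all $y\in\RR^n$ and $i\in\SM$,
\begin{align}
&W_j(y,t)\le\hat K(1+|y|^{b_j}), && t\le0,\quad j=1,2,\label{growth}\\
&\beta(|y|)\le W_1(y,t)\le V(y,i,t), && t\ge0,\label{coercive}
\end{align}
and on $\CC_r\times\SM\times\RR_+$,
\begin{align}
LV(\varphi,i,t)\le{}&K+K\int W_1(\varphi(u),t+u)\mu_1(\du)\nonumber\\
&-W_2(\varphi(0),t)+\int W_2(\varphi(u),t+u)\mu_2(\du).\label{kh}
\end{align}
\end{assp}

We start from the same two standard facts as \cite{LLMS}. The first is local existence (see Section 4). Under these assumptions, (\ref{sfde}) and its truncations (\ref{trunc}) below each have a unique maximal local solution, which is unbounded on its interval of existence $[0,\sigma)$ whenever $\sigma<\infty$. The second is the generalised It\^o formula \cite[Theorem 1.45]{MY}. If $\mathrm{d}y=F\dd t+G\dd B$ and $V\in C^{2,1}$, then the process $V(y(t),\theta(t),t)$ is a local martingale plus the time integral of its drift
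$$
V_t+V_xF+\tfrac12\trace(G^\top V_{xx}G)+\sum_{j\in\SM}\gamma_{\theta(t)j}V(y(t),j,t).
$$

All our estimates come from the next lemma.

\begin{lemma}\label{L:key}
Let $T>0$, let $\tau\le T$ be a stopping time, and let
$$
Y(t)=Y(0)+\int_0^tA(s)\dd s+M(t)\ge0,\qquad 0\le t\le\tau,
$$
where $Y(0)$ is a constant and $M$ is a local martingale. Let $w_1,w_2$ be nonnegative processes that vanish on $(-\infty,0)$ and are continuous on $[0,\tau]$. Suppose that, for some constants $a,c\ge0$ and finite measures $\nu_1,\nu_2$ on $\RR_-$,
\begin{equation}\label{drift}
A(s)-cY(s)\le a+\sum_{j=1}^2\int\big[w_j(s+u)-w_j(s)\big]\nu_j(\du),\qquad 0\le s\le\tau .
\end{equation}
Then $\E Y(\tau)\le e^{cT}(Y(0)+aT)$.
\end{lemma}

\begin{proof}
For $u\le0$ and $0\le t\le\tau$,
$$
\int_0^te^{-cs}w_j(s+u)\dd s=e^{cu}\int_0^{(t+u)\vee0}e^{-cs}w_j(s)\dd s\le\int_0^te^{-cs}w_j(s)\dd s .
$$
By Fubini's theorem, the sum in (\ref{drift}) therefore has a nonpositive integral over $[0,t]$ against $e^{-cs}\dd s$. Integration by parts gives
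$$
0\le e^{-ct}Y(t)\le Y(0)+aT+N(t),\qquad N(t):=\int_0^{t\wedge\tau}e^{-cs}\dd M(s).
$$
The local martingale $N$ is thus bounded below by a constant, so $\E N(\tau)\le0$ by Fatou's lemma. Put $t=\tau$ and take expectations.
\end{proof}

\section{Approximation by equations with finite delay}

\subsection{Truncated equations}

For a positive integer $k$, define $(\pi_k\varphi)(u)=\varphi(u\vee(-k))$, and let $\pi_\infty$ be the identity. These maps are linear and $\|\pi_k\varphi\|_r\le\|\varphi\|_r$. The truncated equation of \cite{LLMS} is
\begin{equation}\label{trunc}
\mathrm{d}x^k(t)=f(\pi_kx^k_t,\theta(t),t)\dd t+g(\pi_kx^k_t,\theta(t),t)\dd B(t),\qquad x^k_0=\xi .
\end{equation}
For $k=\infty$ this is (\ref{sfde}), so $x^\infty=x$.

From now on fix $T>0$, let $T\le k\le\infty$, and put $R(u)=\|\xi\|_re^{-ru}$. At every time $s\in[0,T]$ at which $x^k$ is defined,
\begin{equation}\label{segment}
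(\pi_kx^k_s)(u)=x^k(s+u)\ \text{ if }u\ge-k,
\qquad
|(\pi_kx^k_s)(u)|\le R(u)\ \text{ if }u\le-s .
\end{equation}
The equality is the definition of $\pi_k$. The inequality holds because, for $u\le-s$, the vector $(\pi_kx^k_s)(u)$ is the value of $\xi$ at the point $s+(u\vee(-k))\in[u,0]$.

\begin{theorem}\label{T:tail}
Suppose Assumptions \ref{A:lip} and \ref{A:kh} hold. For $T\le k\le\infty$, the solution $x^k$ exists on $[0,T]$, and
\begin{equation}\label{tail}
\beta(h)\,\PP\Big(\sup_{0\le t\le T}|x^k(t)|\ge h\Big)\le C_T,\qquad h>0,
\end{equation}
with $C_T$ independent of $k$ and $h$.
\end{theorem}

\begin{proof}
Let $\tau_h$ be the first time $t\ge0$ at which $|x^k(t)|\ge h$, and let $\tau=T\wedge\tau_h$. On $[0,\tau]$ the process $Y(t)=V(x^k(t),\theta(t),t)$ has drift $A(t)=LV(\pi_kx^k_t,\theta(t),t)$. Put $w_j(t)=W_j(x^k(t),t)$ for $t\ge0$ and $w_j(t)=0$ for $t<0$. Use the equality in (\ref{segment}) when $u\ge-s$, and the inequality together with (\ref{growth}) when $u<-s$. This gives
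$$
W_j\big((\pi_kx^k_s)(u),s+u\big)\le w_j(s+u)+\hat K\big(1+R(u)^{b_j}\big),\qquad u\le0 .
$$
Since $Y\ge w_1$, condition (\ref{kh}) yields (\ref{drift}) with $c=K$, $\nu_1=K\mu_1$, $\nu_2=\mu_2$ and
$$
a=K+\hat K\sum_{j=1}^2\int\big(1+R(u)^{b_j}\big)\nu_j(\du),
$$
which is finite because $\mu_j\in\CP_{rb_j}$. By (\ref{coercive}) and Lemma \ref{L:key},
$$
\beta(h)\,\PP(\tau_h\le T)\le\E Y(\tau)\le e^{KT}\big(V(\xi(0),i_0,0)+aT\big)=:C_T .
$$
Letting $h\to\infty$ rules out explosion on $[0,T]$, and (\ref{tail}) follows.
\end{proof}

\subsection{Asymptotic approximation}

The main theorem has two hypotheses.

\begin{assp}\label{A:p}
In Assumption \ref{A:kh} one can take $\beta(h)=h^p$, where $p>0$.
\end{assp}

\begin{assp}\label{A:mu}
There are $\mu_3\in\CP_r$ and constants $K_h$, $h>0$, such that
$$
|f(\varphi,i,t)-f(\phi,i,t)|\vee|g(\varphi,i,t)-g(\phi,i,t)|\le K_h\int|\varphi(u)-\phi(u)|\mu_3(\du)
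$$
whenever $\|\varphi\|_r\vee\|\phi\|_r\le h$, $i\in\SM$ and $t\ge0$.
\end{assp}

The last integral is at most $\mu_3^{(r)}\|\varphi-\phi\|_r$, so Assumption \ref{A:lip} follows. The hypotheses of \cite[Theorem 3.4]{LLMS} are these two with the restrictions $p>2$ and $\mu_3\in\CP_b$ for some $b>r$. That theorem is therefore contained in the next one. For finite $k\ge T$ write
$$
z^k=x-x^k,\qquad Z_k=\sup_{0\le t\le T}|z^k(t)|,
$$
and note that $z^k=0$ on $\RR_-$.

\begin{theorem}\label{T:main}
Suppose Assumptions \ref{A:p} and \ref{A:mu} hold. For every $T>0$ and $0<q<p$,
$$
\lim_{k\to\infty}\E\Big(\sup_{0\le t\le T}|x(t)-x^k(t)|^q\Big)=0 .
$$
\end{theorem}

\begin{proof}
We first show that $Z_k\to0$ in probability. Take $h>\|\xi\|_r$ and $0<\delta\le1$, and set
$$
\tau=T\wedge\inf\{t\ge0:\ |x(t)|\ge h\ \text{ or }\ |z^k(t)|\ge\delta\}.
$$
Write $\mathrm{d}z^k=F\dd t+G\dd B$. For $s\le\tau$, both $x_s$ and $\pi_kx^k_s$ have norm at most $h+1$. By (\ref{segment}), their difference at $u$ equals $z^k(s+u)$ if $u\ge-k$, and has length at most $2R(u)$ if $u<-k$. Hence
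$$
|F(s)|\vee|G(s)|\le K_{h+1}\Big(\varepsilon_k+\int|z^k(s+u)|\mu_3(\du)\Big),
\quad
\varepsilon_k:=2\int_{u<-k}R(u)\mu_3(\du),
$$
and $\varepsilon_k\to0$ because $\mu_3\in\CP_r$. Put $\kappa=4K_{h+1}^2$. By the Cauchy--Schwarz inequality, the drift $A=2(z^k)^\top F+|G|^2$ of $Y=|z^k|^2$ satisfies
$$
A(s)\le Y(s)+|F(s)|^2+|G(s)|^2\le Y(s)+\kappa\varepsilon_k^2+\kappa\int Y(s+u)\mu_3(\du).
$$
This is (\ref{drift}) with $c=1+\kappa$, $a=\kappa\varepsilon_k^2$, $w_1=Y$, $\nu_1=\kappa\mu_3$ and $w_2=0$. If $Z_k\ge\delta$ and $|x|<h$ on $[0,T]$, then $Y(\tau)=\delta^2$. So Lemma \ref{L:key} gives
\begin{equation}\label{local}
\PP\Big(Z_k\ge\delta,\ \sup_{0\le t\le T}|x(t)|<h\Big)\le\kappa Te^{(1+\kappa)T}\,\frac{\varepsilon_k^2}{\delta^2}.
\end{equation}
By (\ref{tail}), it follows that $\limsup_k\PP(Z_k\ge\delta)\le C_Th^{-p}$. Letting $h\to\infty$ shows that $Z_k\to0$ in probability.

Next, (\ref{tail}) applied to $x$ and $x^k$ gives $\PP(Z_k\ge v)\le1\wedge\big(2C_T(2/v)^p\big)$ for all $v>0$. Since $0<q<p$, dominated convergence yields
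$$
\E Z_k^q=\int_0^\infty qv^{q-1}\,\PP(Z_k\ge v)\dd v\longrightarrow0,
$$
as claimed.
\end{proof}

\subsection{Approximation with exponential order}

Rates come from the elementary bound
\begin{equation}\label{mutail}
\int_{u<-k}e^{-\alpha u}\mu(\du)\le\mu^{(b)}e^{-(b-\alpha)k},\qquad\mu\in\CP_b,\quad 0\le\alpha\le b .
\end{equation}
For $\bar V\in C^{2,1}$, define $\CL\bar V(\varphi,\phi,i,t)$ by the formula for $L\bar V$, with $\varphi(0)$, $f$ and $g$ replaced by $\varphi(0)-\phi(0)$, $f(\varphi,i,t)-f(\phi,i,t)$ and $g(\varphi,i,t)-g(\phi,i,t)$. The following is the global condition of \cite[Theorem 3.6]{LLMS}, and Theorem \ref{T:exp} contains that result.

\begin{assp}\label{A:global}
There are $\bar V\in C^{2,1}$, a continuous $U:\RR^n\times\RR^n\to\RR_+$, constants $\bar q,\ell,\bar K,K_U>0$, and measures $\mu_4\in\CP_{b_4}$, $\mu_5\in\CP_{b_5}$ with $b_4>r\bar q$ and $b_5>r\ell$, such that, for all values of the arguments,
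\begin{gather*}
\bar V(0,i,t)=0,\qquad\bar V(y,i,t)\ge|y|^{\bar q},\\
U(y,y)=0,\qquad U(y,y')\le K_U(1+|y|^\ell+|y'|^\ell),
\end{gather*}
and
\begin{align*}
\CL\bar V(\varphi,\phi,i,t)\le{}&\bar K\int|\varphi(u)-\phi(u)|^{\bar q}\mu_4(\du)\\
&-U(\varphi(0),\phi(0))+\int U(\varphi(u),\phi(u))\mu_5(\du).
\end{align*}
\end{assp}

\begin{theorem}\label{T:exp}
Suppose Assumptions \ref{A:lip}, \ref{A:kh} and \ref{A:global} hold, and let $\lambda=(b_4-r\bar q)\wedge(b_5-r\ell)$. There is a constant $C$ such that
$$
\sup_{0\le t\le T}\E|x(t)-x^k(t)|^{\bar q}\le Ce^{-\lambda k}\qquad\text{for all integers }k\ge T.
$$
Moreover, $\limsup_{k\to\infty}k^{-1}\log Z_k\le-\lambda/\bar q$ almost surely.
\end{theorem}

\begin{proof}
The process $Y(t)=\bar V(z^k(t),\theta(t),t)$ starts at $0$ and has drift $\CL\bar V(x_t,\pi_kx^k_t,\theta(t),t)$. The processes $w_1=|z^k|^{\bar q}$ and $w_2=U(x,x^k)$ vanish on $\RR_-$, and $w_1\le Y$ on $[0,T]$. Split the integrals in Assumption \ref{A:global} at $u=-k$ and use (\ref{segment}). We obtain (\ref{drift}) on $[0,T]$ with $c=\bar K$, $\nu_1=\bar K\mu_4$, $\nu_2=\mu_5$ and
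$$
a=\bar K\int_{u<-k}(2R(u))^{\bar q}\mu_4(\du)+K_U\int_{u<-k}\big(1+2R(u)^\ell\big)\mu_5(\du).
$$
By (\ref{mutail}), $a=O(e^{-\lambda k})$. Lemma \ref{L:key} thus gives $\E|z^k(\tau)|^{\bar q}\le Ce^{-\lambda k}$ for every stopping time $\tau\le T$. Constant times give the first assertion. Stopping when $|z^k|^{\bar q}$ reaches $k^2e^{-\lambda k}$, or at $T$ if that comes first, gives $\PP(Z_k^{\bar q}\ge k^2e^{-\lambda k})\le Ck^{-2}$. The second assertion follows from the Borel--Cantelli lemma.
\end{proof}

An almost sure rate is also available without Assumption \ref{A:global}.

\begin{coro}
Suppose Assumptions \ref{A:p} and \ref{A:mu} hold, with $\mu_3\in\CP_b$ for some $b>r$. Then $\limsup_{k\to\infty}k^{-1}\log Z_k\le-(b-r)$ almost surely.
\end{coro}

\begin{proof}
By (\ref{mutail}), $\varepsilon_k=O(e^{-(b-r)k})$. Take $\delta=ke^{-(b-r)k}$, which is at most $1$ for large $k$. For fixed $h$, the right side of (\ref{local}) is then $O(k^{-2})$. By the Borel--Cantelli lemma, $Z_k<ke^{-(b-r)k}$ for all large $k$, almost surely on the event $\{\sup_{0\le t\le T}|x(t)|<h\}$. Let $h\to\infty$ through the integers.
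\end{proof}

\section{Local solutions}

Local existence is standard (see, e.g., \cite{MY,WYM}), provided that $f(0,i,\cdot)$ and $g(0,i,\cdot)$ are locally bounded. Boundedness is part of Assumption 2.1 of \cite{LLMS}, but it is not listed among the hypotheses of Theorem 3.4 there. To cover that theorem exactly as stated, we check that local boundedness is automatic. A reader who assumes it may skip the proposition.

\begin{prop}\label{P:bounded}
Under Assumptions \ref{A:lip} and \ref{A:kh}, $f(0,i,t)$ and $g(0,i,t)$ are bounded on $\SM\times[0,T]$ for every $T>0$.
\end{prop}

\begin{proof}
Choose $\rho>0$ with $\beta(\rho)>1+\max_{\SM\times[0,T]}V(0,\cdot,\cdot)$. Fix $i\in\SM$, $t\in[0,T]$ and a unit vector $v\in\RR^n$; the constants below depend on none of them. On the ball $|y|\le\rho$, the function $\psi(y)=\exp(v^\top y-\rho)$ takes values in $[e^{-2\rho},1]$. By (\ref{coercive}), $V(\cdot,i,t)-\psi$ is larger on the boundary than at $0$, so it attains its minimum at an interior point $y$. There $V_x=\psi(y)v^\top$ and $V_{xx}\ge\psi(y)vv^\top$.

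Apply (\ref{kh}) to the constant function $\varphi\equiv y$. For space variables in the ball, $V$ and $V_t$ are bounded at times in $[0,T]$, and $W_1,W_2$ at times in $(-\infty,T]$. Hence
$$
v^\top f(\varphi,i,t)+\tfrac12|g(\varphi,i,t)^\top v|^2\le C.
$$
Since $\|\varphi\|_r\le\rho$, Assumption \ref{A:lip} gives $v^\top f(0,i,t)+\frac14|g(0,i,t)^\top v|^2\le C'$. This holds for every unit vector $v$. Dropping the second term bounds $f(0,i,t)$, and adding the inequalities for $v$ and $-v$ bounds $g(0,i,t)$.
\end{proof}

We now recall the usual construction. Fix $k\le\infty$, $T>0$ and $h>\|\xi\|_r$. For a continuous adapted process $y$ on $[0,T]$ with $y(0)=\xi(0)$, let $\hat y$ equal $\xi$ on $\RR_-$ and equal the projection of $y$ onto the closed ball of radius $h$ on $[0,T]$. For two such processes $y$ and $\eta$,
$$
\|\pi_k\hat y_s\|_r\le h,\qquad\|\pi_k\hat y_s-\pi_k\hat\eta_s\|_r\le\sup_{0\le t\le s}|y(t)-\eta(t)| .
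$$
By Assumption \ref{A:lip} and Proposition \ref{P:bounded}, the coefficients $f(\pi_k\hat y_s,\theta(s),s)$ and $g(\pi_k\hat y_s,\theta(s),s)$ are therefore bounded and globally Lipschitz in the path of $y$ up to time $s$. Picard iteration gives a unique solution of the equation with these coefficients, and it solves (\ref{trunc}) until $|y|$ reaches $h$. By uniqueness, these stopped solutions are consistent as $h$ and $T$ increase. Together they form the maximal local solution. If its lifetime is finite, it has reached every level $h$ before that time.

The construction needs the integrands to be progressively measurable. When only Assumption \ref{A:lip} is imposed, we follow \cite{LLMS} in regarding this as part of the meaning of the equations. Under Assumption \ref{A:mu}, and hence in Theorem \ref{T:main}, it is automatic. Indeed, give the ball $\{\|\varphi\|_r\le h\}$ the separable metrisable topology of locally uniform convergence. On it, $f$ and $g$ are continuous in $\varphi$ by dominated convergence, and they are Borel in $(i,t)$, so they are jointly measurable. The process $s\mapsto\pi_k\hat y_s$ is continuous and adapted in this topology, and $\theta$ is right-continuous and adapted, which gives the claim.

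\end{document}
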